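\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ad}{\mathbf{A}^{\delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sge}{\sqsupseteq}
\newcommand{\sub}{\smallsetminus}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oh}{\overline{h}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\ox}{\overline{x}}

\begin{document}

\title{Canonicity for mu-calculi: a direct order-theoretic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
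\maketitle

\begin{abstract}
Conradie and Craig introduced the restricted inductive and the tame inductive inequalities of the bi-intuitionistic modal mu-calculus. Using a variable elimination algorithm, they showed that the former are canonical and the latter tame canonical. We give one short proof of both results, with no algorithm and no extension of the language. Its core is that a finite system of constraints of a simple form has a solution in an algebra as soon as it has one in the canonical extension. Validity is then transferred by taking a lower limit over such solutions. The proof applies to all mu-algebras of the first kind and makes several of the original syntactic restrictions unnecessary. It uses one condition on fixed point variables which the original argument assumes tacitly, and we show that the theorem is false without it.
\end{abstract}

\section{Introduction}\label{sec:intro}

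Kozen's mu-calculus~\cite{Koz83} enriches modal logic with binders for least and greatest fixed points. Its algebraic semantics was developed by Ambler, Kwiatkowska and Measor~\cite{AKM95}. For modal logic without binders, Sahlqvist's theorem~\cite{Sah75} and its extension to the inductive formulas by Goranko and Vakarelov~\cite{GV06} supply many \emph{canonical} axioms, whose validity passes from an algebra to its canonical extension. Binders complicate matters, since the canonical extension may contain new fixed points.

Bezhanishvili and Hodkinson~\cite{BH12} obtained a Sahlqvist theorem for the classical mu-calculus by letting binders range only over the original algebra. Conradie and Craig~\cite{CC} call the resulting notion \emph{tame canonicity}. Their main theorem~\cite[Theorem~10.1]{CC} concerns modal bi-Heyting algebras, and states that the \emph{restricted inductive} mu-inequalities are canonical and the \emph{tame inductive} ones tame canonical.\footnote{All our statements about~\cite{CC}, including the numbering, refer to the arXiv version.} It is proved by adapting the algorithm ALBA of~\cite{CP12,CFPS15}. One extends the language with nominals, co-nominals and adjoint modalities, proves a calculus of rewrite rules sound for both admissible and arbitrary assignments, and then shows that the calculus eliminates all propositional variables from inequalities of the two classes.

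Conradie, Craig, Palmigiano and Zhao~\cite{CCPZ}, building on~\cite{CP20}, later streamlined this proof and generalized it to normal lattice expansions. They need no special rules for binders, but keep the extended language, the calculus, and the proofs of its soundness and success. ALBA is also used in the J\'onsson-style treatment of inductive inequalities in~\cite{PSZ17} and in Zhao's thesis~\cite{Zhao13}. The latter contains, in addition, a J\'onsson-style proof for a fragment of the distributive mu-calculus.

In this paper we prove the theorem directly from the density and compactness of the canonical extension. There are no rewrite rules, nominals, adjoint modalities, Ackermann lemmas or transfinite inductions, and no canonicity theorem for binder-free inequalities is assumed. Both halves of the theorem follow from the same argument. The first half, proved in~\cite{CC} for mu-algebras of the second kind, is obtained for all mu-algebras of the first kind. Having no algorithm, we do not compute first-order correspondents or study the runs of $\mu^*$-ALBA.

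The statement needs one correction. The definition of restricted inductive inequalities in~\cite{CC} does not constrain the branches ending in fixed point variables, while the proof given there requires them to consist of skeleton nodes. We make this requirement explicit, and show in Example~\ref{ex:counter} that the theorem fails without it.

Several of our ingredients are classical. The passage from arbitrary assignments to closed ones, and from there to admissible ones by Esakia's lemma~\cite{Esa74}, is the method of Sambin and Vaccaro~\cite{SV89}, extended along a dependency order in~\cite{GV06}. Esakia's lemma for tamely interpreted binders is due to~\cite{BH12} and also appears in~\cite{CC}. Algebraic canonicity proofs which avoid correspondence originate with J\'onsson~\cite{Jon94} and with Ghilardi and Meloni~\cite{GM97}. Gehrke and J\'onsson~\cite{GJ04} use lower limits to extend maps, and the continuity of least fixed points of diamond-like formulas is studied by Fontaine~\cite{Fon08}. Our contribution is to reduce the theorem to the two-pass argument of Proposition~\ref{prop:solutions} and the limit argument of Lemma~\ref{lem:limit}.

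Section~\ref{sec:language} fixes the syntax and semantics. Section~\ref{sec:results} recalls the two notions of canonicity and outlines the proof, and Section~\ref{sec:classes} defines the syntactic classes. The proof occupies Sections~\ref{sec:solutions} and~\ref{sec:main}. Section~\ref{sec:examples} contains an illustration and the counterexample.

\section{Language and interpretation}\label{sec:language}

Our setting is that of~\cite{CC}. We add only a convention on signs, which lets us treat order-dual cases together.

\paragraph{Modal bi-Heyting algebras.} A \emph{modal bi-Heyting algebra} $\A$ is a bounded lattice with an operation $\Diamond$ preserving finite joins, an operation $\Box$ preserving finite meets, and binary operations $\to$ and $\sub$ such that
\[
a\wedge b\le c \iff a\le b\to c, \qquad\qquad a\sub b\le c \iff a\le b\vee c .
\]
The operation $\sub$ is written $-$ in~\cite{CC}.

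\paragraph{The canonical extension.} The canonical extension $\Ad$ is a complete modal bi-Heyting algebra which has $\A$ as a subalgebra. An element of $\Ad$ is \emph{closed} if it is a meet of elements of $A$, and \emph{open} if it is a join of elements of $A$. We use the following standard properties (see~\cite{GH01,GJ04,DGP05}).
\begin{description}
\item[Density.] Each element of $\Ad$ is a join of closed elements and a meet of open elements.
\item[Compactness.] If $S,T\subseteq A$ and $\bigwedge S\le\bigvee T$, then $\bigwedge S'\le\bigvee T'$ for some finite $S'\subseteq S$ and $T'\subseteq T$. In particular, a closed element below the join of an up-directed subset of $A$ is below a member of that subset.
\item[Modalities.] In $\Ad$ the operation $\Diamond$ preserves all joins and $\Box$ preserves all meets. For closed $k$ and open $u$,
\begin{equation}\label{eq:modal}
\Diamond k=\bigwedge\{\Diamond a\mid k\le a\in A\},\qquad \Box u=\bigvee\{\Box a\mid u\ge a\in A\}.
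\end{equation}
\end{description}

\paragraph{Formulas and their interpretations.} Formulas are generated from propositional variables $p$ and fixed point variables $X$ by
\[
\phi::=\bot\mid\top\mid p\mid X\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\to\phi\mid\phi\sub\phi\mid\Diamond\phi\mid\Box\phi\mid\mu X.\phi\mid\nu X.\phi,
\]
where the body of a binder must be positive in the bound variable. A \emph{sentence} has no free fixed point variables. We consider inequalities between sentences and assume, after renaming, that no variable is bound twice.

In any algebra, $\mu X.\theta$ denotes the meet of the pre-fixed points of $\theta$, and $\nu X.\theta$ the join of its post-fixed points, provided these exist. If every formula has a value under every assignment, then $\A$ is a \emph{mu-algebra of the first kind}. It is \emph{of the second kind} if, for all formulas and assignments, the fixed points can be computed by transfinite iteration from $\bot$ and $\top$, all required joins and meets existing in $\A$. An algebra of the second kind is of the first kind~\cite[Proposition~2.4]{AKM95}: the iteration from $\bot$ stays below every pre-fixed point and stabilizes at a fixed point, and dually. From now on $\A$ is a mu-algebra of the first kind.

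An assignment into $\Ad$ is \emph{admissible} if its values lie in $A$. For admissible $W$ we write $\phi^{\A}(W)$ for the value of $\phi$ computed in $\A$. In $\Ad$ we also have the \emph{starred} binders
\[
\mu^*X.\theta=\bigwedge\{a\in A\mid\theta(a)\le a\},\qquad \nu^*X.\theta=\bigvee\{a\in A\mid a\le\theta(a)\},
\]
and $\phi^*$ is the result of starring every binder of $\phi$. In each of these interpretations, a formula is monotone in the variables in which it is positive and antitone in those in which it is negative.

\begin{lemma}\label{lem:star}
In $\A$, the value of $\mu X.\theta$ is the least pre-fixed point of $\theta$, and that of $\nu X.\theta$ is the greatest post-fixed point. Under an admissible assignment $W$, the value of $\phi^*$ in $\Ad$ is $\phi^{\A}(W)$.
\end{lemma}
\begin{proof}
Let $m$ be the meet in $\A$ of the pre-fixed points. For each pre-fixed point $a$ we have $\theta(m)\le\theta(a)\le a$, so $\theta(m)\le m$. The case of $\nu$ is dual. The last claim follows by induction on $\phi$, because a subset of $A$ with a least element has the same meet in $\A$ and in $\Ad$, and dually.
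\end{proof}

\paragraph{Signed generation trees.} The \emph{signed formulas} $+\phi$ and $-\phi$ are obtained by giving the indicated sign to the root of the generation tree of $\phi$ and propagating it towards the leaves. The sign changes on passing to the left argument of $\to$ or the right argument of $\sub$, and nowhere else. Thus a bound variable always has the sign of its binder.

\emph{We regard the value at a positive node as an element of $\Ad$, and the value at a negative node as an element of the order dual of $\Ad$.} The symbols $\sle$, $\bigsqcup$ and $\bigsqcap$ denote the order, joins and meets of whichever lattice is concerned. The words `open', `closed', `least' and so on, when applied to values at signed nodes, also refer to that lattice. For instance, an open value at a negative node is a closed element of $\Ad$. Density and compactness are self-dual, so they hold for both signs. With this convention every signed connective is monotone in each argument. The symbols $\le$, $\bigvee$ and $\bigwedge$ keep their original meaning.

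\section{Canonicity results}\label{sec:results}

An inequality $\phi\le\psi$ is \emph{canonical} if $\A\models\phi\le\psi$ implies $\Ad\models\phi\le\psi$. It is \emph{tame canonical} if $\A\models\phi\le\psi$ is equivalent to $\Ad\models\phi^*\le\psi^*$. In both definitions $\A$ ranges over the mu-algebras of the first kind. Our notion of canonicity thus implies that of~\cite{CC}, where only algebras of the second kind are considered.

We will prove that restricted inductive inequalities have the first property and tame inductive inequalities the second. Given an assignment $V$ into $\Ad$, we construct a filter base on the set of admissible assignments $W$ along which
\[
\phi(V)\;\le\;\liminf_W\phi^{\A}(W)\;\le\;\limsup_W\psi^{\A}(W)\;\le\;\psi(V),
\]
with the binders in the outer terms starred in the tame case. The middle inequality comes from validity in $\A$. The outer two are the same statement for the two signs.

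To prove that statement we cut $+\phi$ and $-\psi$ into an upper part, the skeleton, and the sentences which hang below it. The filter base is chosen so that the statement holds for these sentences, and the main work is to show that its members are non-empty. The statement then propagates through the skeleton by induction.

\section{Syntactic classes}\label{sec:classes}

Nodes are classified as in Table~\ref{tab:nodes}, which merges the inner and outer skeleton of~\cite{CC}. The lattice connectives belong to both families.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Family & Type & Sign $+$ & Sign $-$\\
\hline
Skeleton & connectives & $\vee\quad\wedge\quad\Diamond\quad\sub$ & $\wedge\quad\vee\quad\Box\quad\to$\\
 & binders & $\mu$ & $\nu$\\
\hline
PIA & meet connectives & $\wedge$ & $\vee$\\
 & unary connectives & $\Box$ & $\Diamond$\\
 & SRR connectives & $\vee\quad\to$ & $\wedge\quad\sub$\\
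 & binders & $\nu$ & $\mu$\\
\hline
\end{tabular}
\caption{The classification of signed nodes.}\label{tab:nodes}
\end{table}

By residuation and the preservation properties of $\Diamond$ and $\Box$, the following hold in $\Ad$.
\begin{description}
\item[(S)] A skeleton connective preserves non-empty joins $\bigsqcup$ in each argument.
\item[(P)] A PIA connective preserves non-empty meets $\bigsqcap$ in each argument.
\end{description}
With respect to $\sle$, skeleton binders form least fixed points and PIA binders form greatest fixed points.

Fix propositional variables $p_1,\dots,p_n$, a strict partial order $<_\Omega$ on them, and an \emph{order type} $\epsilon\in\{+,-\}^n$. (In~\cite{CC} its entries are written $1$ and $\partial$.) We number the variables so that $p_j<_\Omega p_i$ implies $j<i$. A leaf $p_i$ is \emph{critical} if its sign is $\epsilon_i$, and a \emph{critical branch} is a path from the root to a critical leaf. In listing the nodes of a branch we omit its leaf.

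\begin{definition}\label{def:classes}
A signed sentence is \emph{inductive} if each critical branch, read from the root, is a path of skeleton nodes followed by a path of PIA nodes, either possibly empty, such that every SRR node of the second path satisfies:
\begin{description}
\item[(SC)] the argument which lies off the branch has no critical leaf, and all its propositional variables are $<_\Omega$-below the variable at the end of the branch.
\end{description}
An inductive signed sentence is \emph{tame inductive} if every binder in it is a PIA binder and lies on no critical branch. It is \emph{restricted inductive} if every binder in it is a skeleton binder and lies on a critical branch, and
\begin{description}
\item[(FV)] every branch ending in a fixed point variable consists of skeleton nodes.
\end{description}
An inequality $\phi\le\psi$ is tame (restricted) inductive if $+\phi$ and $-\psi$ both are, for some common choice of $\Omega$ and $\epsilon$.
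\end{definition}

\begin{remark}\label{rem:compare}
We have kept only those conditions of~\cite[Definitions~4.2, 4.4 and~4.6]{CC} which we use. Condition (SC) follows from their (GB2) and ($\Omega$-CONF), and their (NB-PIA) forces a binder on a critical branch to be a skeleton binder. We have dropped (GB1), (GB3), (NL) and, in the tame case, the requirement $\Omega=\varnothing$. This only enlarges the classes.

The one addition is (FV). It is used in~\cite[Lemma~10.5]{CC}, which asserts that the skeleton below a binder is an inner formula in the sense of~\cite[Definition~6.1]{CC}. In an inner formula the variables of the skeleton binders are reached through skeleton nodes alone. So (FV) holds for every restricted inductive inequality to which that argument applies. By Example~\ref{ex:counter} it cannot be omitted.
\end{remark}

The two classes have a common shape, which is all that the proof will use.

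\begin{definition}\label{def:layered}
A \emph{PIA sentence} is a signed sentence without skeleton binders in which every critical branch consists of PIA connectives and satisfies (SC) at each SRR node. It need not have any critical branch. A signed formula is \emph{layered} if it is built from PIA sentences and fixed point variables by means of skeleton connectives and skeleton binders.
\end{definition}

\begin{lemma}\label{lem:layered}
Tame inductive and restricted inductive signed sentences are layered.
\end{lemma}
\begin{proof}
Descend from the root through skeleton nodes for as long as possible. Let $\alpha$ be a subformula, other than a fixed point variable, at which the descent stops. We show that $\alpha$ is a PIA sentence. Its root is not a skeleton node, so within $\alpha$ every critical branch consists of PIA nodes and satisfies (SC). In the tame case these branches contain no binders. There are also no skeleton binders at all, so $\alpha$ is in the scope of no binder and is a sentence. In the restricted case $\alpha$ contains no binder, since this would be a skeleton binder on one of its critical branches. By (FV) it contains no fixed point variable either.
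\end{proof}

We treat the two notions of canonicity together by means of one interpretation. For a signed formula $\alpha$ and an assignment $V$ into $\Ad$, let $\alpha(V)$ be the value of $\alpha$ in $\Ad$ when \emph{the PIA binders are starred and the skeleton binders are not}. For a restricted inductive sentence this is the ordinary value, and for a tame inductive sentence it is the value of $\alpha^*$. By Lemma~\ref{lem:star},
\begin{equation}\label{eq:agree}
\alpha(W)=\alpha^{\A}(W)\in A\quad\text{if $W$ is admissible and $\alpha$ has no skeleton binders.}
\end{equation}

\section{Admissible solutions}\label{sec:solutions}

In this section we show that finitely many closed lower bounds on PIA sentences, if they hold under some assignment, hold under an admissible one. We begin with a version of Esakia's lemma.

\begin{lemma}\label{lem:esakia}
Let $\ox$ be a tuple of propositional or fixed point variables, each equipped with a sign. Let $\alpha(\ox)$ be a signed formula without skeleton binders in which each free occurrence of $x_i$ has the sign of $x_i$. If $\ou$ is a tuple of open values and $k\sle\alpha(\ou)$ is closed, then $k\sle\alpha(\oa)$ for some tuple $\oa\sle\ou$ of elements of $A$.
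\end{lemma}
\begin{proof}
We first check the claim for a single signed connective $f$. If $f$ is a skeleton connective, $+\Box$ or $-\Diamond$, then by (S) or~\eqref{eq:modal} the value $f(\ou)$ is the join of the up-directed set of all $f(\oa)$ with $\oa\sle\ou$ in $A$, and compactness applies. For a positive $\to$, suppose $k\le c\to u$, where $k,c$ are closed and $u$ is open in $\Ad$. Then $k\wedge c\le u$. Compactness gives $a\ge c$ and $b\le u$ in $A$ with $k\wedge a\le b$, that is, $k\le a\to b$. The case of a negative $\sub$ is dual.

We now use induction on $\alpha$. Note that whenever the claim holds for $\alpha$, density makes $\alpha(\ou)$ the join of the elements $\alpha(\oa)$, so $\alpha(\ou)$ is open by~\eqref{eq:agree}. The claim is trivial for constants and follows from compactness for variables.

Let $\alpha=f(\alpha_1,\dots,\alpha_r)$. The values $\alpha_j(\ou)$ are open, so $k\sle f(\ob)$ for some $b_j\sle\alpha_j(\ou)$ in $A$. Each $b_j$ is closed, so $b_j\sle\alpha_j(\oa_j)$ for some tuple $\oa_j\sle\ou$ in $A$. The join of these $r$ tuples is the required $\oa$.

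Finally, let $\alpha$ be a PIA binder applied to $\theta(\ox,X)$. Then
\[
\alpha(\ou)=\bigsqcup\{b\in A\mid b\sle\theta(\ou,b)\}.
\]
This set is closed under finite joins, so $k\sle b\sle\theta(\ou,b)$ for some $b\in A$. Since $b$ is both closed and open, the induction hypothesis gives $\oa\sle\ou$ and $b'\sle b$ in $A$ with $b\sle\theta(\oa,b')\sle\theta(\oa,b)$. Hence $k\sle b\sle\alpha(\oa)$.
\end{proof}

Next we separate the critical leaves of a PIA sentence from one another.

\begin{definition}\label{def:clause}
A \emph{clause} is a signed sentence $\beta$ without skeleton binders such that either
\begin{enumerate}
\item $\beta$ has no critical leaf, or
\item $\beta$ has exactly one critical leaf $p_i$, called its \emph{head}, every other occurrence of a propositional variable in $\beta$ is of some $p_j$ with $j<i$, and $\beta(V)$ preserves non-empty meets as a function of $V(p_i)$.
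\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:clauses}
For every PIA sentence $\alpha$ there are clauses $\beta_1,\dots,\beta_m$ of the same sign, with $m\ge1$, such that $\alpha(V)=\bigsqcap_r\beta_r(V)$ for all $V$, and the head of each $\beta_r$, if it has one, occurs critically in $\alpha$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. If $\alpha$ is a leaf or has no critical leaf, it is a clause. Otherwise its root is a PIA connective. For a meet connective, take the clauses of both arguments. In the remaining cases $\alpha$ is $g(\alpha')$ or, up to the order of the arguments, $g(\gamma,\alpha')$. By (SC), $\gamma$ has no critical leaf and its propositional variables precede every variable occurring critically in $\alpha'$. Substituting the clauses of $\alpha'$ for $\alpha'$, one at a time, therefore yields clauses by (P). Their meet is $\alpha$, again by (P).
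\end{proof}

A \emph{constraint} is an expression $k\sle\beta$, where $\beta$ is a clause and $k$ is closed. An assignment $V$ \emph{satisfies} it if $k\sle\beta(V)$. By the head of a constraint we mean that of its clause.

\begin{prop}\label{prop:solutions}
A finite set of constraints which is satisfied by some assignment into $\Ad$ is satisfied by an admissible assignment.
\end{prop}
\begin{proof}
In a clause each propositional variable occurs with only one sign. Lemma~\ref{lem:esakia} therefore has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Suppose that $U$ satisfies finitely many constraints and gives an open value to every propositional leaf in them. If $p_i$ has the same sign in all of them, then they remain satisfied when $U(p_i)$ is replaced by a suitable element of $A$, which lies below $U(p_i)$ in the order of that sign.
\end{itemize}
Indeed, apply the lemma to each constraint, restore the values of the other variables by monotonicity, and take the join of the finitely many elements found for $p_i$.

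For the rest of the proof, values of $p_i$ are ordered according to the sign $\epsilon_i$. Thus a clause is monotone in its head and antitone in all other variables, and a closed value of $p_i$ is open at every non-critical leaf $p_i$. We start with a solution $U$ and modify it one variable at a time, keeping it a solution throughout.

\emph{First pass: making the values closed.} Take $i=1,\dots,n$ in turn, so that $U(p_j)$ is already closed for $j<i$. Let $S$ be the set of all $a\in A$ such that $U[p_i:=a]$ satisfies the constraints with head $p_i$, and let $c=\bigsqcap S$, which is closed. If $u\sge U(p_i)$ is open, then $U[p_i:=u]$ satisfies these constraints and gives open values to all their propositional leaves. By $(\dagger)$, some member of $S$ lies below $u$. Hence $S\neq\varnothing$ and, by density, $c\sle U(p_i)$. Replace $U(p_i)$ by $c$. The constraints with head $p_i$ still hold because their clauses preserve the meet $\bigsqcap S$. The others still hold because their clauses are antitone in $p_i$.

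\emph{Second pass: making the values admissible.} Take $i=n,\dots,1$ in turn, so that all values of $U$ are closed and $U(p_j)\in A$ for $j>i$. Consider the constraints in which $p_i$ occurs non-critically. Each has either no head or a head $p_j$ with $j>i$, so all their propositional leaves have open values. By $(\dagger)$, they remain satisfied when $U(p_i)$ is replaced by a suitable $a\sge U(p_i)$ in $A$. The other constraints remain satisfied because their clauses have head $p_i$ or do not contain $p_i$.

After the second pass $U$ is an admissible solution.
\end{proof}

\section{Canonicity of the restricted and tame inductive mu-inequalities}\label{sec:main}

We can now prove the theorem of Conradie and Craig, for the classes of Definition~\ref{def:classes} and all mu-algebras of the first kind.

\begin{theorem}\label{thm:main}
Let $\phi\le\psi$ be an inequality.
\begin{enumerate}
\item If it is restricted inductive, then it is canonical.
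\item If it is tame inductive, then it is tame canonical.
\end{enumerate}
\end{theorem}

Fix an inequality of either class and an assignment $V$ of $p_1,\dots,p_n$ into $\Ad$. Let $\W$ be the set of admissible assignments of these variables. Each finite set of constraints satisfied by $V$ has a set of solutions in $\W$, and we let $\F$ be the family of all these solution sets. It contains $\W$ and is closed under binary intersections. By Proposition~\ref{prop:solutions}, \emph{every member of $\F$ is non-empty}. For a function $h\colon\W\to A$, whose values are ordered according to a given sign, put
\[
\liminf h\;=\;\bigsqcup_{F\in\F}\ \bigsqcap_{W\in F}h(W).
\]
For a tuple of functions we take lower limits coordinatewise.

\begin{lemma}\label{lem:limit}
Let $\alpha$ be a layered subformula of $+\phi$ or $-\psi$ with free fixed point variables among $X_1,\dots,X_l$. Let $h_1,\dots,h_l\colon\W\to A$, where $h_j$ has the sign of $X_j$. Then
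\[
\alpha\big(V,\liminf\oh\big)\;\sle\;\liminf g,\qquad\text{where } g(W)=\alpha^{\A}\big(W,\oh(W)\big).
\]
\end{lemma}
\begin{proof}
We use induction on the construction of layered formulas. For a fixed point variable the two sides are equal.

Let $\alpha$ be a PIA sentence, with clauses $\beta_r$ as in Lemma~\ref{lem:clauses}, and let $k\sle\alpha(V)$ be closed. Then $V$ satisfies the constraints $k\sle\beta_r$, so their admissible solutions form a set $F\in\F$. For $W\in F$ we have $k\sle\alpha(W)=g(W)$ by~\eqref{eq:agree}. Thus $k\sle\liminf g$, and the claim follows by density.

Let $\alpha=f(\alpha_1,\alpha_2)$ for a skeleton connective $f$, and let $g_1,g_2$ be the functions corresponding to $\alpha_1,\alpha_2$. By the induction hypothesis, (S) and monotonicity,
\begin{align*}
\alpha\big(V,\liminf\oh\big)&\sle f(\liminf g_1,\liminf g_2)\\
&=\bigsqcup_{F_1,F_2\in\F}f\Big(\bigsqcap_{W\in F_1}g_1(W),\bigsqcap_{W\in F_2}g_2(W)\Big)\\
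&\sle\bigsqcup_{F_1,F_2\in\F}\ \bigsqcap_{W\in F_1\cap F_2}g(W)\;=\;\liminf g .
\end{align*}
For unary $f$, omit the second argument.

Finally, let $\alpha$ be a skeleton binder applied to $\theta$. By Lemma~\ref{lem:star} we have $\theta^{\A}(W,\oh(W),g(W))\sle g(W)$ for every $W$. The induction hypothesis for $\theta$, with $g$ as the function for the bound variable, therefore gives
\[
\theta\big(V,\liminf\oh,\liminf g\big)\sle\liminf g .
\]
So $\liminf g$ is a pre-fixed point of $\theta(V,\liminf\oh,\,\cdot\,)$. The claim follows, since $\alpha(V,\liminf\oh)$ is the least such point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\A\models\phi\le\psi$. By Lemma~\ref{lem:layered}, the sentences $+\phi$ and $-\psi$ are layered. Written in the order of $\Ad$, Lemma~\ref{lem:limit} gives the outer inequalities of
\[
(+\phi)(V)\;\le\;\bigvee_{F\in\F}\bigwedge_{W\in F}\phi^{\A}(W)\;\le\;\bigwedge_{G\in\F}\bigvee_{W\in G}\psi^{\A}(W)\;\le\;(-\psi)(V).
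\]
The middle inequality holds because any $F,G\in\F$ have a common element $W$, and $\phi^{\A}(W)\le\psi^{\A}(W)$. As $V$ was arbitrary, we obtain $\Ad\models\phi\le\psi$ in the restricted case and $\Ad\models\phi^*\le\psi^*$ in the tame case. Conversely, $\Ad\models\phi^*\le\psi^*$ implies $\A\models\phi\le\psi$ by Lemma~\ref{lem:star}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:run}
We follow the two passes on the inequality
\[
\Diamond\mu X.\big(\Diamond X\vee\Box(\Box\Diamond q\vee p)\big)\le\nu Y.\big([\Box((q\to\bot)\wedge(p\to\bot))\to\bot]\wedge\Box Y\big)
\]
of~\cite[Example~4.8]{CC}, using the order of $\Ad$ throughout. Here $+p$ and $-q$ are critical and $q<_\Omega p$. Apart from a constant, the PIA sentences below the skeleton give rise to constraints of three forms:
\[
k_1\le\Box(q\to\bot),\qquad k_2\le\Box(\Box\Diamond q\vee p),\qquad k_3\le\Box(p\to\bot).
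\]
The first has head $q$, the second has head $p$, and the third has no head. The first pass raises $q$ to an open element, subject to the first constraint, and then lowers $p$ to a closed element, subject to the second. The second pass raises $p$ into $A$, subject to the third constraint, and then lowers $q$ into $A$, subject to the second.
\end{example}

\begin{example}\label{ex:counter}
We show that (FV) is needed, by disguising a form of L\"ob's axiom as
\begin{equation}\label{eq:counter}
\mu X.\big(p\vee(\Diamond X\wedge\Box(p\to\Diamond X))\big)\le p .
\end{equation}
Let $+p$ be critical. The only critical branch passes through $+\mu$ and $+\vee$ to the first occurrence of $p$. It contains the only binder, and in the terminology of~\cite{CC} it consists of inner skeleton nodes, none of them SLR. Hence~\eqref{eq:counter} meets every condition stated for restricted inductive inequalities in~\cite[Definition~4.6]{CC}. It violates (FV), as $X$ occurs under $+\Box$.

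Let $\A$ be the Boolean algebra of all subsets of $\mathbb{N}$, with
\[
\Diamond S=\{n\mid m\in S\text{ for some }m<n\},\qquad \Box S=\{n\mid m\in S\text{ for all }m<n\}.
\]
Being complete, it is a mu-algebra of the second kind. If $S$ has least element $s$, then $\Diamond S=\{n\mid n>s\}$ and $s\notin S\to\Diamond S$. So $\Diamond S\wedge\Box(S\to\Diamond S)=\varnothing$, and this also holds for $S=\varnothing$. When $p$ has value $S$, the set $S$ is therefore a pre-fixed point of the body of the binder. Thus~\eqref{eq:counter} is valid in $\A$.

The algebra $\Ad$ consists of all sets of ultrafilters on $\mathbb{N}$, and $v\in\Diamond\{u\}$ holds exactly when $\Diamond S\in v$ for all $S\in u$~\cite{JT51}. Let $u$ be non-principal and give $p$ the value $T=\{u\}$. Since $\Diamond S$ is cofinite for every non-empty $S$, the set $\Diamond T$ contains all non-principal ultrafilters. In particular $T\le\Diamond T$, so $\Box(T\to\Diamond T)=\top$. The least fixed point in~\eqref{eq:counter} lies above $T$, and hence above the value of the body at $X=T$, which is $\Diamond T$. There is more than one non-principal ultrafilter, so $\Diamond T\not\le T$. Thus~\eqref{eq:counter} fails in $\Ad$.
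\end{example}

\end{document}
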